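\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\blacklozenge$\par\vspace{11pt}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\F}{\mathit{Forb}_{ind}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\sm}{\setminus}
\newcommand{\PP}{\vec{P}_4}
\newcommand{\AP}{\vec{A}_4}
\newcommand{\QQ}{\vec{Q}_4}

\title{Digraphs with no induced $\ra\la\la$ are polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook, Masa\v{r}\'ik, Pilipczuk, Reinald and Souza asked whether there is an orientation of the four-vertex path whose exclusion as an induced subdigraph bounds the dichromatic number by a polynomial in the clique number $\omega$. We show that $\ra\la\la$ and its reverse have this property, even for the chromatic number. For the other two orientations we lower the best known bound on the dichromatic number from $\omega^{O(\omega)}$ to $\omega^{O(\log\omega)}$.
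\end{abstract}

\section{Introduction}

Throughout, a \emph{digraph} is a finite oriented graph: it has no loop, and two vertices are joined by at most one arc. We write $\omega(D)$ and $\chi(D)$ for the clique number and the chromatic number of the underlying graph of $D$. The \emph{dichromatic number} $\dic(D)$, due to Neumann-Lara~\cite{NL82}, is the least number of acyclic sets that partition $V(D)$. The class of digraphs with no induced copy of $H$ is denoted by $\F(H)$. A class is \emph{$\dic$-bounded} if its members satisfy $\dic(D)\le f(\omega(D))$ for some function $f$, and \emph{polynomially $\dic$-bounded} if $f$ can be taken to be a polynomial. The same terms are used for $\chi$.

The path on four vertices has four orientations:
\[
\PP=\ \ra\ra\ra,\qquad \AP=\ \ra\la\ra,\qquad \QQ=\ \ra\la\la,\qquad \QQ'=\ \la\ra\ra .
\]
Cook, Masa\v{r}\'ik, Pilipczuk, Reinald and Souza~\cite{CMPRS} proved that a digraph with clique number $\omega$ that excludes any one of them has dichromatic number at most $(\omega+7)^{\omega+8.5}$. They asked for improvements to this bound, and posed the following question.

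\begin{problem}[{\cite[Section 7]{CMPRS}}]\label{pb}
Is there an orientation $H$ of the four-vertex path such that $\F(H)$ is polynomially $\dic$-bounded?
\end{problem}

We show that the answer is yes, and that the chromatic number is polynomially bounded as well.

\begin{theorem}\label{thm:poly}
For every $D\in\F(\QQ)\cup\F(\QQ')$, we have $\dic(D)\le\omega(D)^{400}$ and $\chi(D)\le\omega(D)^{401}$.
\end{theorem}

The classes $\F(\PP)$ and $\F(\AP)$ are not $\chi$-bounded, by constructions of Kierstead and Trotter and of Gy\'arf\'as (see~\cite{CMPRS}). So an orientation of the four-vertex path gives a polynomial bound on $\chi$ as soon as it gives any bound. For the dichromatic number of these two classes we obtain a quasi-polynomial bound.

\begin{theorem}\label{thm:quasi}
For every nonempty $D\in\F(\PP)\cup\F(\AP)$, we have $\dic(D)\le\omega(D)^{20\log_2\omega(D)}$.
\end{theorem}

We do not know whether these last two classes are polynomially $\dic$-bounded. No effort was made to reduce the constants.

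\paragraph{Context and Related Works}

The class $\F(\QQ)$ first arose in the theory of perfect graphs. Chv\'atal~\cite{Chv84} proved that its acyclic members satisfy $\chi=\omega$; their underlying graphs are the perfectly orderable graphs. Kierstead and R\"odl~\cite{KR96} showed that its members with no directed triangle form a $\chi$-bounded class, and asked about the whole class. Chudnovsky, Scott and Seymour~\cite{CSS19} answered this with a doubly exponential bound. The result of~\cite{CMPRS}, combined with Chv\'atal's theorem, gives $\chi\le\omega^{O(\omega)}$, which to our knowledge was the best bound so far.

A $\chi$-bounded class need not be polynomially $\chi$-bounded, as Bria\'nski, Davies and Walczak~\cite{BDW24} showed. For undirected graphs with no induced five-vertex path, Scott, Seymour and Spirkl~\cite{SSS23} proved the bound $\omega^{\log_2\omega}$, and Nguyen~\cite{Ng25} then proved a polynomial bound. These results do not apply here, because the underlying graph of a digraph in $\F(\QQ)$ can be any bipartite graph. We do borrow from their proofs. From~\cite{SSS23} we take the use of two sets complete to each other to cut the clique number by a constant factor. From~\cite{Ng25} we take the overall plan of Section~\ref{sec:poly}: reduce to sets in which all non-neighbourhoods need few colours, and treat those by a density increment.

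Aboulker, Charbit and Naserasr~\cite{ACN21} conjectured that $\F(H)$ is $\dic$-bounded for every oriented forest $H$, and introduced what are now called dipolar sets. Aboulker, Aubian, Charbit and Thomass\'e~\cite{AACT} use these sets for triangle-free digraphs with no induced directed six-vertex path. They grow a dipolar set around a shortest odd directed cycle, and sort the neighbours of the cycle by the directions of their arcs. They then colour the neighbours attached in both directions by ordering them along the cycle, one residue class at a time. This method has since been applied to other triangle-free classes~\cite{CH26,MPR26}. Theorem~\ref{thm:quasi} applies it to the closed tournaments of~\cite{CMPRS}, with one new feature: we arrange for one of the two parts of the dipolar set to need few colours. The separations in the proof of Theorem~\ref{thm:poly} resemble the extreme case in which one part is empty.

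\section{Definitions}

We identify a set of vertices with the subdigraph it induces, and write $\omega(X)$ and $\dic(X)$ accordingly. We write $u\ra v$ if $uv$ is an arc. The sets of out-neighbours, in-neighbours and neighbours of $v$ are $N^+(v)$, $N^-(v)$ and $N(v)$; none of them contains $v$.

A set is \emph{strong} if it is nonempty and strongly connected. Recall that $\dic(X)$ is the maximum of $\dic$ over the strong components of $X$, and that $\dic(X\cup Y)\le\dic(X)+\dic(Y)$. A nonempty digraph is \emph{critical} if deleting any vertex decreases its dichromatic number. Critical digraphs are strong, and every nonempty digraph has a critical induced subdigraph with the same dichromatic number.

Two disjoint sets are \emph{complete} to each other if each vertex of one is adjacent to each vertex of the other, in either direction. They are \emph{anticomplete} if there is no arc between them. We let $K(X)$ be the set of vertices outside $X$ that are complete to $X$, and $A(X)$ the set of those that are anticomplete to $X$. The remaining vertices outside $X$ are \emph{mixed} on $X$.

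An \emph{obstruction} is a sequence $(a,b,c,d)$ of vertices that forms an induced path of the underlying graph in this order, with $a\ra b$ and $d\ra c$. Whichever way the middle edge points, this is a copy of $\QQ$. Hence $D\in\F(\QQ)$ if and only if $D$ has no obstruction.

\section{Preliminaries}

A nonempty set $S=S_1\cup S_2$ is \emph{dipolar}, with \emph{parts} $S_1$ and $S_2$, if one part has no in-neighbour outside $S$ and the other has no out-neighbour outside $S$. We need the lemma of~\cite{ACN21} in a form that counts the two parts separately.

\begin{lemma}[see Lemma 17 in~\cite{ACN21}]\label{lem:dipolar}
If a critical digraph $D$ has a dipolar set with parts $S_1$ and $S_2$, then $\dic(D)\le\dic(S_1)+\dic(S_2)$.
\end{lemma}

\begin{proof}
Suppose not, and let $S=S_1\cup S_2$. Partition $D-S$ into $\dic(D)-1$ acyclic colour classes. Colour $S_1$ and $S_2\sm S_1$ acyclically with two disjoint sets of these colours. A directed cycle that enters and leaves $S$ meets both $S_1$ and $S_2\sm S_1$. So no directed cycle is monochromatic, a contradiction.
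\end{proof}

The next lemma will show that certain unions of many small cutsets still have small clique number.

\begin{lemma}\label{lem:count}
Suppose that each vertex $u$ of a set $U$ is assigned a set $K_u$ with $\omega(K_u)\le k$. If any two adjacent vertices $u,u'\in U$ satisfy $u\in K_{u'}$ or $u'\in K_u$, then $\omega(U)\le 2k+1$.
\end{lemma}

\begin{proof}
Counting the pairs in a clique of $U$ of size $m$ gives $\binom m2\le mk$.
\end{proof}

Finally we list the basic properties of $\F(\QQ)$. The second one says that once $K(X)$ is deleted, no arc leaves $A(X)$.

\begin{lemma}\label{lem:basic}
The following hold in every $D\in\F(\QQ)$.
\begin{enumerate}
\item Let $y\ra z$ and $x\ra x'$, where $x,x'\in A(\{y\})$. If $z$ is adjacent to $x'$, then it is adjacent to $x$.
\item If $X$ is strong, every out-neighbour of a vertex of $A(X)$ lies in $A(X)\cup K(X)$. Thus a directed path starting in $A(X)$ stays there until it meets $K(X)$, and a strong set that meets $A(X)$ and avoids $K(X)$ is contained in $A(X)$.
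\item If $u$ and $v$ are adjacent, then $N^-(u)\sm N(v)$ is complete to $N^-(v)\sm N(u)$.
\item Let $X,Y$ be anticomplete strong sets, and let $v\notin X\cup Y$ have no out-neighbour in $X\cup Y$. Then $v\in A(X)\cup A(Y)$ or $X\cup Y\subseteq N^-(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $(y,z,x',x)$ is an obstruction. If $z$ is mixed on a strong set, that set has an arc from a non-neighbour of $z$ to a neighbour of $z$, so (1) implies (2). Non-adjacent vertices $a\in N^-(u)\sm N(v)$ and $a'\in N^-(v)\sm N(u)$ would give the obstruction $(a,u,v,a')$, which proves (3). For (4), if $v$ has an in-neighbour in each of $X$ and $Y$, then it is complete to both by (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

Reversing all arcs exchanges $\QQ$ and $\QQ'$, so we only consider $\QQ$. By Chv\'atal's theorem~\cite{Chv84}, an acyclic digraph with no obstruction satisfies $\chi=\omega$. Hence $\chi(D)\le\omega(D)\dic(D)$ for $D\in\F(\QQ)$, and it suffices to prove the bound on $\dic$.

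Set $d=400$. Suppose that $D\in\F(\QQ)$ satisfies $\dic(D)>\omega(D)^d$, and choose $D$ with $\omega=\omega(D)$ minimum. Clearly $\omega\ge2$. For $X\subseteq V(D)$ put $\mu(X)=\dic(X)/\omega^d$, so that $\mu(V(D))>1$. By the choice of $\omega$,
\begin{equation}\label{eq:ind}
\text{if $0\le x<1$ and $\omega(X)\le x\omega$, then $\mu(X)\le x^d$.}
\end{equation}
Let $p=(13/14)^d$. Then $\omega^{-d}\le p<2^{-42}$. Since $6\omega/14+1\le13\omega/14$, it follows from~\eqref{eq:ind} that
\begin{gather}
\text{if $\omega(X)\le 6\omega/14+1$, then $\mu(X)\le p$;}\label{eq:small}\\
\text{if $\mu(X)>p$, then $\omega(K(X))<\omega/14$, and so $\mu(K(X))\le p$.}\label{eq:big}
\end{gather}

A \emph{$b$-pair} consists of two anticomplete strong sets, both with $\mu>b$. A set is \emph{$b$-clean} if it contains no $b$-pair. A set $F$ is \emph{$a$-dense} if $\mu(F\sm N(v))\le a$ for every $v\in F$. Let $h(a)$ be the maximum of $\mu$ over the $a$-dense subsets of $V(D)$. The function $h$ is non-decreasing.

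Claims~\ref{clm:clean} and~\ref{clm:dense} show that clean sets have small $\mu$. The remaining claims produce a clean set with large $\mu$.

\begin{claim}\label{clm:clean}
Let $b\ge\omega^{-d}$. Let $F$ be a $b$-clean set in which no two sets with $\mu>b$ are complete to each other. Then $\mu(F)\le 6b+3h(4b)$.
\end{claim}

\begin{subproof}
We work inside $F$. By hypothesis, every strong set $X$ with $\mu(X)>b$ satisfies $\mu(A(X))\le b$ and $\mu(K(X))\le b$. Let $L$ be the set of vertices $v$ with $\mu(F\sm N(v))>4b$. Then $F\sm L$ is $4b$-dense.

Let $v\in L$. We prove that $\mu(N(v))\le 3b+h(b)$. Take a strong component $X$ of $F\sm N(v)$ with $\mu(X)>4b$. As $\mu(\{v\})\le b$, we have $v\in A(X)$. By Lemma~\ref{lem:basic}(2), $N^+(v)\subseteq A(X)\cup K(X)$, so $\mu(N^+(v))\le2b$. Let $B_1$ be the set of $u\in N^-(v)$ with $\mu(N(u)\cap X)\le2b$, and let $B_2=N^-(v)\sm B_1$.

Let $Y\subseteq B_1$ be strong and let $u\in Y$. The set $X\sm N(u)$ contains a strong set $X'$ with $\mu(X')>2b$. No vertex of $B_1$ is complete to $X'$, so $Y\subseteq A(X')$ by Lemma~\ref{lem:basic}(2). Thus $\mu(Y)\le b$, and so $\mu(B_1)\le b$.

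Suppose that $B_2$ is not $b$-dense. Then some $u\in B_2$ is anticomplete to a strong set $Y\subseteq B_2$ with $\mu(Y)>b$. The out-neighbours of $u$ in $X$ lie in $A(Y)\cup K(Y)$ by Lemma~\ref{lem:basic}(2). Its in-neighbours in $X$ lie in $K(Y)$, by Lemma~\ref{lem:basic}(3) applied to $u$ and $v$. So $\mu(N(u)\cap X)\le2b$, a contradiction. Hence $\mu(B_2)\le h(b)$, and the bound on $\mu(N(v))$ follows.

Now let $L'$ be a strong component of $L$ and let $v\in L'$. By Lemma~\ref{lem:basic}(2), every strong component of $L'\sm N(v)$ other than $\{v\}$ is complete to some vertex of $L'$. Therefore $\mu(L')\le2(3b+h(b))$, which proves the claim.
\end{subproof}

\begin{claim}\label{clm:dense}
If $0<a\le2^{-10}$, then $h(a)\le\sqrt a$.
\end{claim}

\begin{subproof}
An $a$-dense set $F$ is covered by the sets $F\sm N(q)$, where $q$ ranges over a maximal clique of $F$. So $h(a)\le\omega a$, and we are done if $a\le\omega^{-2}$. By induction we may thus assume that $a>\omega^{-2}$ and that the claim holds for all values at most $a/2$. Put $b=a^6$ and $k=b^{-1/d}$. Then $b\ge\omega^{-d}$ and $h(b)\le a^3$. By~\eqref{eq:ind}, every set with $\mu>b$ contains a clique of size greater than $\omega/k$. We will prove the following.

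\smallskip
\noindent$(*)$ \emph{If $F$ is $a$-dense but not $b$-dense, then $F$ contains a clique $Q$ with $|Q|>\omega/k$ and $\mu(F\sm K(Q))\le4ka$.}
\smallskip

This suffices. Starting from an $a$-dense set $F$, replace $F$ by $F\cap K(Q)$ as long as $(*)$ applies. The cliques obtained are pairwise complete, so we reach a $b$-dense set in fewer than $k$ steps. Hence $h(a)\le4k^2a+a^3\le5a^{0.97}\le\sqrt a$.

To prove $(*)$ we work inside $F$. A \emph{bundle} of size $m$ is a family $(v_1,X_1),\dots,(v_m,X_m)$ such that each $X_i$ is strong, $\mu(X_i)>b$, $v_i\in A(X_i)$, and the sets $X_i\cup\{v_i\}$ are pairwise complete. Every set that is not $b$-dense contains a bundle of size one. Take a bundle of maximum size $m$, and note that $1\le m<k$.

Let $R$ be the set of vertices that are adjacent to every $v_i$ and belong to no $A(X_i)$. Since $F$ is $a$-dense, $\mu(F\sm R)\le2ka$. Let $M_i=R\sm K(X_i)$. Every vertex of $M_i$ is mixed on $X_i$, so $M_i\subseteq N^-(v_i)$ by Lemma~\ref{lem:basic}(2).

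We show that the sets $X_i\cup M_i$ are pairwise complete. Let $i\ne j$, and suppose first that $z\in M_i\cap M_j$. Let $x\in X_i$ and $x'\in X_j$ be non-neighbours of $z$. By symmetry $x\ra x'$, and then $(x,x',v_i,z)$ is an obstruction. So $M_i$ and $M_j$ are disjoint, which means that $M_i$ is complete to $X_j$. Suppose next that $z\in M_i$ and $z'\in M_j$ are non-adjacent. Let $x\in X_i$ be a non-neighbour of $z$, and $x'\in X_j$ a non-neighbour of $z'$. As $(x,z',v_i,z)$ is not an obstruction, $z'\ra x$. Similarly $z\ra x'$. But then $(z,x',x,z')$ is an obstruction.

If every $X_i\cup M_i$ contained a bundle of size two, we would now have a bundle of size $2m$. So for some $i$, writing $v,X,M$ for $v_i,X_i,M_i$, the set $X\cup M$ contains no bundle of size two. Let $Q$ be a maximum clique of $X$ and let $B=M\sm K(Q)$. Then $F\sm K(Q)\subseteq(F\sm R)\cup B$, so it is enough to show that $\mu(B)\le2a$.

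The \emph{trace} of $z\in B$ is the nonempty set $t(z)=Q\sm N(z)$. Let $z,z'\in B$ be non-adjacent. If $x\in t(z)\sm t(z')$, then $z'\ra x$, because $(x,z',v,z)$ is not an obstruction. If also $x'\in t(z')\sm t(z)$, then $(z,x',x,z')$ is an obstruction. Thus non-adjacent vertices of $B$ have nested traces.

Call $Y\subseteq B$ \emph{uniform} if it is strong, $\mu(Y)>b$, and all its vertices have the same trace. We check that one side of every $b$-pair $(Y,Y')$ in $B$ is uniform. Let $z\in Y$ and $x\in t(z)$. By the previous paragraph, $x$ has no out-neighbour in $Y'$. So either $x\in A(Y')$, or $x$ has an in-neighbour in $Y'$ and then $x\in A(Y)$ by Lemma~\ref{lem:basic}(2). By symmetry, all traces of vertices of $Y\cup Y'$ lie in the union of $Q\cap A(Y)$ and $Q\cap A(Y')$. These two sets are nested, since otherwise a vertex of $Y$ and a vertex of $Y'$ would have incomparable traces. If $Q\cap A(Y)$ is the larger one, then it is the trace of every vertex of $Y$, as required.

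Suppose that two uniform sets $Y,Y'$ have incomparable traces. Then they are complete to each other. Choose $x$ in the trace of $Y$ only, and $x'$ in the trace of $Y'$ only. Then $(x,Y),(x',Y')$ is a bundle of size two in $X\cup M$, a contradiction. So the traces of uniform sets form a chain, and some $x\in Q$ belongs to all of them. The set $B'=B\cap N(x)$ contains no uniform set, so it is $b$-clean, and $\mu(B\sm B')\le a$.

Finally, no two subsets of $B'$ with $\mu>a^3$ are complete to each other. Indeed, neither would be $b$-dense, and together they would contain a bundle of size two. Claim~\ref{clm:clean}, with $a^3$ in place of $b$, gives $\mu(B')\le6a^3+3h(4a^3)\le6a^3+6a^{3/2}\le a$. This proves $(*)$.
\end{subproof}

By~\eqref{eq:big} and the two claims,
\begin{equation}\label{eq:clean}
\text{if $p\le b\le2^{-12}$ and $F$ is $b$-clean, then $\mu(F)\le12\sqrt b$.}
\end{equation}
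We next dispose of the vertices with a large in-neighbourhood. Let $T$ be the set of vertices $z$ such that $N^-(z)$ contains a $3p$-pair.

\begin{claim}\label{clm:T}
$\mu(T)\le p$.
\end{claim}

\begin{subproof}
Let $(X,Y)$ be any $3p$-pair. We first find a set $X_1\subseteq X$ with $\mu(X_1)>p$ such that every vertex of $T$ is complete or anticomplete to at least one of $X$, $Y$ and $X_1$.

Let $M$ be the set of vertices mixed on both $X$ and $Y$. Every vertex outside $M$ lies in $A(X)\cup A(Y)\cup K(X)\cup K(Y)$. By Lemma~\ref{lem:basic}(2), there is no arc from $A(X)\cup A(Y)$ to $M$, and in particular none from $X$ to $M$. Say that a $p$-pair in $M$ \emph{covers} $x\in X$ if both its sides are contained in $N^-(x)$. By Lemma~\ref{lem:basic}(4), a vertex of $X$ that is not covered by such a pair is anticomplete to one of its sides.

Let $E$ be the set of vertices of $X$ covered by some $p$-pair in $M$, and fix such a pair $(X_x,Y_x)$ for each $x\in E$. Let $x,x'\in E$ be adjacent. If neither is covered by the pair of the other, then $N^-(x)\sm N(x')$ and $N^-(x')\sm N(x)$ both have $\mu>p$. This contradicts Lemma~\ref{lem:basic}(3) and~\eqref{eq:big}. So Lemma~\ref{lem:count} applies to the sets $K(X_x)$, and gives $\omega(E)\le2\omega/14+1$. By~\eqref{eq:small}, $\mu(E)\le p$. Let $X_1\subseteq X\sm E$ be strong with $\mu(X_1)>p$.

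Suppose that some $z\in T\cap M$ is mixed on $X_1$. The in-neighbours of $z$ lie in $M\cup K(X)\cup K(Y)$, and $\mu(K(X)\cup K(Y))\le2p$. So $N^-(z)\cap M$ contains a $p$-pair $(X',Y')$. Take an arc $x\ra x'$ of $X_1$ such that $z$ is adjacent to $x'$ but not to $x$. By Lemma~\ref{lem:basic}(1), every vertex of $X'\cup Y'$ is adjacent to $x$ or to $x'$. Since $x\notin E$, we may assume that $x$ is anticomplete to $X'$. Then $x'$ is complete to $X'$. Since $x'\notin E$, it is anticomplete to $Y'$, and so $x$ is complete to $Y'$. For $y\in Y'$ and $y'\in X'$, the sequence $(y,x,x',y')$ is an obstruction. This contradiction shows that $X_1$ is as required.

Thus each $z\in T$ has three subsets of $N^-(z)$, all with $\mu>p$, such that every vertex of $T$ is complete or anticomplete to one of them. Let $z,z'\in T$ be adjacent. By Lemma~\ref{lem:basic}(3) and~\eqref{eq:big}, it cannot happen that each is anticomplete to a set of the other. So one of them is complete to a set of the other. Lemma~\ref{lem:count}, with $k=3\omega/14$, gives $\omega(T)\le6\omega/14+1$, and~\eqref{eq:small} concludes.
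\end{subproof}

Let $V'=V(D)\sm T$ and $\gamma=2^{-16}$. By~\eqref{eq:clean}, every $v\in V'$ satisfies
\begin{equation}\label{eq:in}
\mu(N^-(v))\le12\sqrt{3p}<\gamma .
\end{equation}
The next claim makes a clean set cleaner. Each pair can be separated by deleting one set of the form $K(X)$, but there may be arbitrarily many pairs. The main point is that a suitable union of these cutsets has small clique number.

\begin{claim}\label{clm:step}
Let $\gamma\le t\le s$, let $j,\eta>0$, and let $F\subseteq V'$ be $s$-clean with $\mu(F)>s+4\eta$. Suppose that
\begin{itemize}
\item $\omega(K(X)\cap F)\le j$ for every $X\subseteq F$ with $\mu(X)>t$, and
\item every set with clique number at most $4j+1$ has $\mu\le\eta$.
\end{itemize}
Then $F$ has a $t$-clean subset $F'$ with $\mu(F')\ge\mu(F)-3\eta$.
\end{claim}

\begin{subproof}
We work inside $F$. A strong set is \emph{heavy} if it has $\mu>t$, and \emph{huge} if it has $\mu>s+\eta$. We first observe that
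\begin{equation}\label{eq:huge}
A(H)\cap K(H')=\emptyset\quad\text{for all huge sets $H,H'$.}
\end{equation}
Suppose that $u$ is in this intersection. The set $H'\sm K(H)$ contains a strong set $H''$ with $\mu(H'')>s$. By~\eqref{eq:in}, $u$ has an out-neighbour in $H''$. By Lemma~\ref{lem:basic}(2), $H''\subseteq A(H)$, so $(H,H'')$ is an $s$-pair, a contradiction.

Let $U$ be the set of vertices $u$ with the following property: there are a huge set $H$ with $u\in K(H)$, a heavy set $X\subseteq A(H)$, and a directed path from $X$ to $u$ whose vertices other than $u$ lie in $A(H)$. Fix such a choice for each $u\in U$. Let $y$ be the predecessor of $u$ on the path, and let $S$ be the union of $X$ with the path minus $u$. Then $S\subseteq A(H)$, and every vertex of $S$ reaches $y$ inside $S$.

Let $u,u'\in U$ be adjacent, with $H,X,y,S$ and $H',X',y',S'$ as above. We show that $u'\in K(H)\cup K(X)$ or $u\in K(H')\cup K(X')$.

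Suppose first that $S$ and $S'$ are disjoint and anticomplete. Since $(y,u,u',y')$ is not an obstruction, we may assume by symmetry that $u'$ is adjacent to $y$. Applying Lemma~\ref{lem:basic}(1) to the arc $y'\ra u'$, backwards along the paths of $S$, shows that $u'$ is complete to $S$. So $u'\in K(X)$.

Otherwise, by symmetry, $S$ meets $S'$ or there is an arc from $S$ to $S'$. Then some directed path goes from $A(H)$ to $u'$ and has all its internal vertices in $S'\subseteq A(H')$. By~\eqref{eq:huge}, these vertices are not in $K(H)$, so $u'\in A(H)\cup K(H)$ by Lemma~\ref{lem:basic}(2). As $u'\in K(H')$, another use of~\eqref{eq:huge} gives $u'\in K(H)$.

Lemma~\ref{lem:count} now gives $\omega(U)\le4j+1$. So $F\sm U$ has a strong component $G$ with $\mu(G)\ge\mu(F)-\eta$. In $G$, no heavy set $X$ is anticomplete to a huge set $H$. Indeed, on a directed path of $G$ from $X$ to $H$, the first vertex outside $A(H)$ would belong to $U$.

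From now on we work inside $G$. If $G$ is $t$-clean, we are done. Otherwise choose a $t$-pair $(X,Y)$ with $A(X)\cup A(Y)$ maximal, and let $M$ be the set of vertices mixed on both $X$ and $Y$. Suppose that $M$ contains a $t$-pair $(X',Y')$. A vertex of $A(X)\cup A(Y)$ has no out-neighbour in $M$, so it lies in $A(X')\cup A(Y')$ by Lemma~\ref{lem:basic}(4) and~\eqref{eq:in}. The latter set also contains $X'$, which contradicts maximality. Hence $M$ is $t$-clean.

The set $G\sm(K(X)\cup K(Y))$ has a strong component $F'$ with $\mu(F')\ge\mu(F)-3\eta$. This set is huge, so it is contained in neither $A(X)$ nor $A(Y)$. By Lemma~\ref{lem:basic}(2) it meets neither of them. Thus $F'\subseteq M$, and $F'$ is $t$-clean.
\end{subproof}

\begin{claim}\label{clm:linear}
Every $F\subseteq V'$ satisfies $\mu(F)\le\frac14+\frac{\omega(F)}{2\omega}$.
\end{claim}

\begin{subproof}
Take a counterexample $F$ with $w=\omega(F)$ minimum. We may assume that $F$ is strong. Put
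\[
\tau(k)=\frac14+\frac{w-k}{2\omega}.
\]
If $X\subseteq F$ and $j=\omega(K(X)\cap F)\ge1$, then $\omega(X)\le w-j$, and so $\mu(X)\le\tau(j)$. Hence, for every $k>0$,
\begin{equation}\label{eq:def}
\text{if $X\subseteq F$ and $\mu(X)>\tau(k)$, then $\omega(K(X)\cap F)<k$.}
\end{equation}
Call $k\ge1/2$ \emph{good} if $F$ has a $\tau(k)$-clean subset with $\mu>\tau(k/2)=\tau(k)+k/(4\omega)$.

The value $1/2$ is good, as $F$ itself shows. Indeed, if $X,Y\subseteq F$ are anticomplete strong sets, then $K(X)\cap F\ne\emptyset$ by Lemma~\ref{lem:basic}(2), and so $\mu(X)\le\tau(1)$.

If $k$ is good and $k\le\omega/20$, then $2k$ is good. To see this, apply Claim~\ref{clm:step} to the subset given by $k$, with
\[
s=\tau(k),\qquad t=\tau(2k)\ge\tfrac15,\qquad j=2k,\qquad \eta=\frac{k}{16\omega}.
\]
The first hypothesis is~\eqref{eq:def}. The second follows from~\eqref{eq:ind}, because $4j+1\le10k\le\omega/2$ and $(10k/\omega)^d\le2^{1-d}\cdot10k/\omega\le\eta$. We obtain a $\tau(2k)$-clean set with $\mu>\tau(k)$.

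Consequently some $k$ with $\omega/20<k\le\omega/4$ is good. Apply Claim~\ref{clm:step} once more, with
\[
s=\tau(k)\ge\tfrac18,\qquad t=\gamma,\qquad j=\omega/14,\qquad \eta=p.
\]
Its hypotheses hold by~\eqref{eq:small} and~\eqref{eq:big}, since $\gamma>p$ and $k/(4\omega)>1/80>4p$. We obtain a $\gamma$-clean set with $\mu>1/8>12\sqrt\gamma$, which contradicts~\eqref{eq:clean}.
\end{subproof}

Claims~\ref{clm:T} and~\ref{clm:linear} give $\mu(V(D))\le p+3/4<1$. This contradiction proves Theorem~\ref{thm:poly}.

\section{Proof of Theorem~\ref{thm:quasi}}

Fix $H\in\{\PP,\AP\}$. Let $u\rs v$ mean $u\ra v$ if $H=\PP$, and $v\ra u$ if $H=\AP$. In both cases $H$ is the path
\[
a\rs b\ra c\rs d,
\]
and $\rs$ has the same strong sets as $\ra$. Note also that $\F(H)$ is closed under reversing all arcs.

Let $f(w)$ be the supremum of $\dic$ over the members of $\F(H)$ with clique number at most $w$, so that $f(1)=1$. Fix $\omega\ge2$ and assume that the theorem holds for smaller clique numbers. In this section we set $p=f(\lfloor4\omega/5\rfloor)$ and $\gamma=\omega p$.

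\begin{claim}\label{clm:both}
Let $D\in\F(H)$ have clique number at most $\omega$. Let $T$ be the set of vertices $v$ with $\dic(N^+(v))>\gamma$ and $\dic(N^-(v))>\gamma$. Then $\dic(T)\le p$.
\end{claim}

\begin{subproof}
If $u\ra v$, then $\{a:a\rs u\}\sm N(v)$ is complete to $\{d:v\rs d\}\sm N(u)$. So one of these two sets has clique number at most $\omega/2$. Thus any two adjacent vertices can be named $u$ and $v$ so that $\dic(N^*(u)\sm N(v))\le p$ for some sign $*\in\{+,-\}$.

In a clique of $T$ of size $m\ge1$, some $u$ and $*$ have this property for all $v$ in a set $Z$ of at least $(m-1)/4$ other vertices of the clique. The vertices of $N^*(u)$ that are adjacent to all of $Z$ form a set with dichromatic number greater than $\gamma-(\omega-1)p=p$. This set contains a clique of size greater than $4\omega/5$, and is complete to $Z\cup\{u\}$. Hence $(m-1)/4+1<\omega/5$, so $m<4\omega/5$.
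\end{subproof}

For $1\le w\le\omega$, let $g(w)$ be the supremum of $\dic$ over the members of $\F(H)$ with clique number at most $w$ in which every in-neighbourhood has dichromatic number at most $\gamma$. By Claim~\ref{clm:both} and reversal of arcs, $f(\omega)\le p+2g(\omega)$. We are going to prove that
\begin{equation}\label{eq:rec}
g(w)\le g(w-1)+(w+25)\gamma\qquad\text{for $2\le w\le\omega$.}
\end{equation}
It is enough to consider a critical digraph $D$ of this kind with clique number exactly $w$. We exhibit a dipolar set in which only one part contributes the term $g(w-1)$.

Let $Q$ be a maximum clique of $D$, and take a directed Hamiltonian path of $Q$. Let $P=x_0x_1\dots x_\ell$ be a shortest directed path of $D$ from its last vertex to its first. Then $C=Q\cup V(P)$ is strong, and no vertex is complete to $C$. Define the following sets.
\begin{itemize}
\item $I$ is the set of vertices with an out-neighbour in $C$. It contains $C$.
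\item $R$ is the set of vertices outside $I$ with an in-neighbour in $C$.
\item $Z$ is the set of vertices of $I\sm C$ with an in-neighbour in $C$.
\item $Y$ is the set of vertices of $A(C)$ with a neighbour in $Z$. Those with an in-neighbour in $Z$ form $Y^+$, and $Y^-=Y\sm Y^+$.
\end{itemize}
The set $S=I\cup R\cup Y$ is the one used in~\cite{CMPRS}. Its complement is $A(C)\sm Y$.

\begin{claim}\label{clm:dip}
$S$ is dipolar with parts $I\cup Y^-$ and $R\cup Y^+$, and there is no arc $u\rs y$ with $u\in R$ and $y\in A(C)$. Moreover, $\dic(Y^-)\le\gamma$ and $\dic(Y^+)\le g(w-1)+\gamma$.
\end{claim}

\begin{subproof}
The vertices of $C\cup Z$ have no neighbour outside $S$. Let $u\in I\sm(C\cup Z)$. Since $u$ is mixed on the strong set $C$, there is an induced path $u\ra c\rs c'$ with $c,c'\in C$. So no $y\in A(C)$ satisfies $y\rs u$. Similarly, for $u\in R$ there is an induced path $c'\rs c\ra u$, so no $y\in A(C)$ satisfies $u\rs y$.

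Each $z\in Z$ satisfies $c\rs z\rs c'$ for some $c,c'\in C$. Hence, for $y,y'\in A(C)$,
\begin{equation}\label{eq:z}
\text{if $z\ra y\rs y'$ or $y'\rs y\ra z$, then $z$ is adjacent to $y'$.}
\end{equation}
So, for the relation $\rs$, no arc enters $I\cup Y^-$ from outside $S$, and no arc goes from $R\cup Y^+$ to the outside of $S$. Thus $S$ is dipolar.

Let $Y'\subseteq Y^-$ be strong, and let $z\in Z$ have a neighbour in $Y'$. All neighbours of $z$ in $Y'$ are in-neighbours, so $Y'\subseteq N^-(z)$ by~\eqref{eq:z}. This gives $\dic(Y^-)\le\gamma$.

Let $Y'\subseteq Y^+$ be critical, and let $z\in Z$ have a neighbour in $Y'$. By~\eqref{eq:z}, the set $N(z)\cap Y'$ is dipolar in $Y'$, with parts $N^+(z)\cap Y'$ and $N^-(z)\cap Y'$. Lemma~\ref{lem:dipolar} gives $\dic(Y')\le g(w-1)+\gamma$.
\end{subproof}

The path $P$ can be arbitrarily long. We deal with it by the residue class argument of~\cite{AACT}.

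\begin{claim}\label{clm:I}
$\dic(I)\le(w+23)\gamma$.
\end{claim}

\begin{subproof}
The vertices with an out-neighbour in $Q$ need at most $w\gamma$ colours. All chords of $P$ go backwards, so colouring $x_i$ by the parity of $i$ shows that $\dic(V(P))\le2\le2\gamma$.

Let $W_i$ be the set of vertices outside $P$ that have an out-neighbour on $P$ and whose first neighbour on $P$ is $x_i$. As $P$ is a shortest path, every vertex of $W_i$ has an out-neighbour among $x_i,x_{i+1},x_{i+2}$. So $\dic(W_i)\le3\gamma$ and $\dic(W_0\cup W_1)\le4\gamma$. For $i\ge2$, let $W_i'$ be the set of vertices of $W_i$ with an in-neighbour in $\{x_i,x_{i+1}\}$. Let $W_i''=W_i\sm W_i'$, and note that $W_i''\subseteq N^-(x_i)$.

An arc from $W_i'$ to $W_j'$ with $j\ge i+5$ would give a shortcut of $P$. So, once $i$ is fixed modulo $5$, all arcs between distinct sets $W_i'$ go towards the smaller index. The union of all the $W_i'$ therefore needs at most $15\gamma$ colours.

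Let $u\in W_i''$ and $u'\in W_j''$ with $j\ge i+2$. If $H=\AP$, there is no arc $u\ra u'$, since $x_{i-1}\ra x_i\la u\ra u'$ would be induced. If $H=\PP$, there is no arc $u'\ra u$. Suppose there is one. The path $u'\ra u\ra x_i\ra x_{i+1}$ is not induced, so $u\ra x_{i+1}$. The path $x_{i-2}x_{i-1}x_ix_{i+1}$ has a chord $x_a\ra x_b$, where $a\in\{i,i+1\}$ and $b<i$. Then $u'\ra u\ra x_a\ra x_b$ is induced, a contradiction. In both cases, fixing $i$ modulo $2$ shows that the union of all the $W_i''$ needs at most $2\gamma$ colours.

The total is $(w+2+4+15+2)\gamma$.
\end{subproof}

\begin{claim}\label{clm:R}
$\dic(R)\le g(w-1)+\gamma$.
\end{claim}

\begin{subproof}
Every arc between $C$ and $R$ goes from $C$ to $R$. So, for $c,c'\in C$ and $x,x'\in R$,
\begin{equation}\label{eq:R}
\text{if $c'\rs c\ra x\rs x'$ and $c'$ is adjacent to neither $x$ nor $x'$, then $c\ra x'$.}
\end{equation}
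In particular, if $c'\rs c$, then $c$ is complete or anticomplete to every strong subset of $R\sm N(c')$. Let $R_1$ be the set of vertices of $R$ with at least $(w-1)/4$ neighbours in $Q$, and let $R_2=R\sm R_1$.

For $x\in R_1$ and $q\in Q\sm N(x)$, let $C_q(x)$ be the strong component of $R\sm N(q)$ containing $x$. If $q,q'\in Q\sm N(x)$ and $q'\rs q$, then $q$ is anticomplete to $C_{q'}(x)$, and so $C_{q'}(x)\subseteq C_q(x)$. Thus these components form a chain, which is nonempty because $Q$ is a maximum clique. Label $x$ with a vertex $q$ that gives the smallest one. Then $C_q(x)$ is anticomplete to $Q\sm N(x)$.

It follows that in a strong set $X\subseteq R_1$ whose vertices have the same label, all vertices have the same neighbours in $Q$. Hence $\omega(X)\le w-\lceil(w-1)/4\rceil\le4w/5$, and $\dic(X)\le p$. There are at most $w$ labels, so $\dic(R_1)\le wp\le\gamma$.

Now choose $q\in Q$ such that $q'\rs q$ for at least $(w-1)/2$ vertices $q'\in Q$. Any two vertices of $R_2$ have a common non-neighbour among these $q'$. By~\eqref{eq:R}, $q$ is complete or anticomplete to every strong set $X\subseteq R_2$. If it is anticomplete, follow a $\rs$-path of $C$ from $q$ up to the first vertex with a neighbour in $X$. That vertex is complete to $X$. In both cases $\omega(X)\le w-1$, so $\dic(R_2)\le g(w-1)$.
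\end{subproof}

All arcs between $R$ and $Y^+$ have the same direction, so $\dic(R\cup Y^+)\le g(w-1)+\gamma$. We also have $\dic(I\cup Y^-)\le(w+24)\gamma$. Lemma~\ref{lem:dipolar} now gives~\eqref{eq:rec}.

Since $g(1)=1$, we get $g(\omega)\le\omega(\omega+25)\gamma\le14\omega^3p$. Therefore
\[
f(\omega)\le29\omega^3p\le\omega^8f(\lfloor4\omega/5\rfloor).
\]
Put $L=\log_2\omega\ge1$. As $\log_2(5/4)>0.3$, the induction hypothesis gives
\[
\log_2f(\omega)\le8L+20(L-0.3)^2\le20L^2,
\]
which proves Theorem~\ref{thm:quasi}.

\end{document}
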